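# Twisted Reed–Solomon codes are not GRS: a proof without degree counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beelen, Puchinger and Rosenkilde proved that a large class of twisted Reed–Solomon codes of dimension $k$ have Schur square of dimension at least $2k$, and so are not generalized Reed–Solomon codes. We prove their theorem in a few lines, with no case distinction. The proof uses one identity between subspaces and the fact that a cyclic vector lies in no proper invariant subspace. It also gives a quantitative bound that allows adjacent hooks.

## 1. The theorem

Let $F$ be a field, and make $F^n$ a ring under coordinatewise multiplication. For subspaces $V,W\subseteq F^n$, let $VW$ be the span of the products $vw$ with $v\in V$ and $w\in W$. This product is commutative and associative, and it distributes over sums. The space $V^2$ is the *Schur square* of $V$.

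Fix $x=(\alpha_1,\dots,\alpha_n)$ with distinct entries. By Vandermonde's determinant, $1,x,\dots,x^{n-1}$ is a basis of $F^n$.

A *generalized Reed–Solomon (GRS) code* of dimension $k$ is a space $v\langle 1,y,\dots,y^{k-1}\rangle$, where $y$ has distinct entries and $v$ has nonzero entries. Its square $v^2\langle 1,y,\dots,y^{2k-2}\rangle$ has dimension at most $2k-1$.

Choose $\ell\ge1$ distinct pairs $(h_j,t_j)$, with *hooks* $0\le h_j<k$ and *twists* $1\le t_j\le n-k$, and coefficients $\eta_j\in F$. The *twisted Reed–Solomon code* $C$ is spanned by

$$
g_i=x^i+\sum_{j:\,h_j=i}\eta_j\,x^{k-1+t_j},\qquad 0\le i<k .
$$

The principal result of [1] separating these codes from GRS codes is the following.

**Theorem 1** ([1, Theorem 30]). *Let $k<n/2$. Suppose that $\eta_j\ne0$ and $1<h_j<k-2$ for all $j$, and that no two hooks differ by exactly $1$. Then $\dim C^2\ge 2k$. In particular, $C$ is not a GRS code.*

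Hooks may repeat, and $C$ is not assumed to be MDS.

### Previous work

The simplest earlier proof I know is the original one, which builds on [2]. It has four steps:

1. Pass to polynomials modulo $\prod_i(X-\alpha_i)$, and bound $\dim C^2$ below by the number of degrees less than $n$ attained by products.
2. Determine the degrees of the twisted polynomials.
3. Obtain the degrees $0,\dots,2k-2$ by two calculations of two cases each.
4. Find one more degree below $n$, in three cases according to the size of a twist.

Degree counting is also the Schur-square method of Zhu and Liao [3] for one twist at high rate, and of Hu, Wang, Li, Zeng and Tang [4] for other twist patterns. Couvreur, Pratihar, Tanısalı and Zappatore [5] give upper bounds on $\dim C^2$.

### What is new

Section 2 proves Theorem 1 in full, using only the definitions above. Step 3 becomes a single line. Steps 1, 2 and 4 are replaced by a different argument.

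The cases in step 4 arise because the extra product must have degree above $2k-2$ but below $n$. We do not look for such a product. We multiply the whole square by $\langle1,x\rangle$, which fills the gaps left by the hooks, and then compare dimensions. The twists enter only through the fact that $C\not\subseteq\langle 1,\dots,x^{k-1}\rangle$.

Section 3 gives the stronger statement that the same argument proves. An independent appendix gives short proofs of the other non-GRS results of [1].

Two ingredients are familiar. Inequality (1) below is the standard growth property of Krylov spaces, and an elementary case of the linear Cauchy–Davenport and Kneser inequalities (see [7]). The idea that a subcode can have the same products as the whole Reed–Solomon code comes from cryptanalysis [8, 5].

## 2. Proof of Theorem 1

Put $L=\langle1,x\rangle$, so that $L^m=\langle1,x,\dots,x^m\rangle$ has dimension $m+1$ for $m<n$.

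If a subspace $V$ contains $1$ and $LV=V$, then $V$ contains every power of $x$, so $V=F^n$. Thus multiplication by $L$ strictly enlarges every proper subspace containing $1$, and

$$
\dim L^mV\ \ge\ \min(n,\ \dim V+m)\qquad\text{whenever }1\in V. \tag{1}
$$

Let $U\subseteq C$ be the span of those $x^i$, $0\le i<k$, for which $i$ is not a hook. No two hooks are adjacent, and neither $0$ nor $k-1$ is a hook, so

$$
LU=U+xU=L^k. \tag{2}
$$

Since $U$ contains $1,x,x^{k-2},x^{k-1}$, it follows that

$$
C^2\ \supseteq\ (L+x^{k-2}L)\,U\ =\ L^k+x^{k-2}L^k\ =\ L^{2k-2}. \tag{3}
$$

Suppose that $\dim C^2<2k$. Then $C^2=L^{2k-2}$, and (2) gives

$$
L^kC\ =\ LUC\ \subseteq\ LC^2\ =\ L^{2k-1}.
$$

So $V=C+L^{k-1}$ satisfies $L^kV\subseteq L^{2k-1}$, and hence $\dim L^kV\le 2k$. But $\dim V\ge k+1$, because $g_{h_1}\notin L^{k-1}$. As $n\ge 2k+1$, inequality (1) gives $\dim L^kV\ge 2k+1$, a contradiction. ∎

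## 3. A stronger statement from the same argument

Neither $C$ nor $U$ needs a basis of any special form.

**Theorem 2.** *Let $s\ge1$ and $n\ge2k+s$. Let $C\subseteq F^n$ be any subspace containing a subspace $U$ with*

$$
L^sU=L^{k-1+s}\qquad\text{and}\qquad U^2=L^{2k-2}.
$$

*Put $r=\dim(C+L^{k-1})-k$. Then*

$$
\dim C^2\ \ge\ 2k-1+\left\lceil\frac{\min(r,\ n-2k-s+1)}{s+1}\right\rceil .
$$

*Proof.* Write $C^2=L^{2k-2}\oplus E$. Then

$$
L^{k-1+s}(C+L^{k-1})=L^sUC+L^{2k-2+s}\subseteq L^{2k-2+s}+L^sE .
$$

By (1), the left side has dimension at least $\min(n,\,2k-1+s+r)$. The right side has dimension at most $2k-1+s+(s+1)\dim E$. Comparing the two gives the bound. ∎

For a twisted code, $r$ is the rank of the $k\times(n-k)$ matrix with entry $\eta_j$ in position $(h_j,t_j)$ and zeros elsewhere. The hypotheses on $U$ hold if $s<h_j<k-1-s$ for all $j$ and no $s+1$ consecutive integers are all hooks. This follows as in (2) and (3), with $L^s$ in place of $L$ and $x^{k-1-s}$ in place of $x^{k-2}$.

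In particular, under the hypotheses of Theorem 1,

$$
\dim C^2\ \ge\ 2k-1+\left\lceil\tfrac12\min(r,\ n-2k)\right\rceil .
$$

I do not claim that the factor $\frac12$ is optimal.

**The condition $n>2k$ is needed for the bound in Theorem 1.** Over $\mathbb F_{31}$, let the $\alpha_i$ be the ten roots of $(X^5-1)(X^5-5)$. Take $k=5$ and one twist with $(h,t,\eta)=(2,3,10)$. Then $C=\langle1,x,x^3,x^4,f\rangle$ with $f=x^7-3x^2$. From $(x^5-3)^2=4$ we get $f^2=4x^4$, $x^3f=3x^5-5$ and $x^4f=3x^6-5x$. Hence $C^2\subseteq L^8$, which has dimension $2k-1$.

## Appendix. The other non-GRS results of [1]

Nothing here is needed for Theorems 1 and 2.

### A. The $(*)$-twisted and $(+)$-twisted codes

These MDS families have one twist, with $t=1$ and with $h=0$ or $h=k-1$ respectively. Three corollaries in [1, §VI-A] show that they are non-GRS in certain ranges. The high-rate corollary uses an explicit dual code and requires the evaluation points to form a multiplicative group. For $h=k-1$, the result is known for all $3\le k\le n-3$ with $k\ne n/2$, and for $k=n/2$ when $2+\eta\sum\alpha_i\neq0$; see [6] and its references.

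The next statement contains all of these results and uses no duality. It reduces to the classical condition for six points of a singular cubic to lie on a conic.

**Proposition 3.** *Let $C$ have one twist, with $t=1$, $\eta\ne0$ and $h\in\{0,k-1\}$, and let $3\le k\le n-3$. If $C$ is GRS, then $n=6$, and*

$$
\eta^2\prod_i\alpha_i=1\quad(h=0),\qquad\qquad 2+\eta\sum_i\alpha_i=0\quad(h=k-1).
$$

*Proof.* Choose disjoint sets $I,J$ of evaluation points with $|I|=6$ and $|J|=k-3$. If $h=0$ and $0$ is an evaluation point, put it in $I$. Let $D$ consist of the restrictions to $I$ of the codewords vanishing on $J$. Since $C$ is GRS, $D$ is a GRS code of dimension $3$, so $\dim D^2\le5$.

Codewords are evaluations of the polynomials $f=\sum_{i\le k}f_iX^i$ with $f_k=\eta f_h$. Put $Z=\prod_{a\in J}(X-a)$. The polynomials $f$ that vanish on $J$ form the space $ZW$, with $W$ as follows.

| $h$ | $c$ | $W$ | $W^2$ |
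|---|---|---|---|
| $0$ | $\eta Z(0)\neq 0$ | $\langle X,\ X^2,\ 1+cX^3\rangle$ | $\langle X,\dots,X^5,\ 1+c^2X^6\rangle$ |
| $k-1$ | $\eta^{-1}+\sum_{a\in J}a$ | $\langle 1,\ X,\ X^3+cX^2\rangle$ | $\langle 1,\dots,X^4,\ X^6+2cX^5\rangle$ |

In both rows $\dim W^2=6$, and $Z$ has no zero in $I$. So some nonzero member of $W^2$ vanishes on $I$, which forces $\prod_{a\in I}(X-a)\in W^2$. In the two rows this says, respectively,

$$
\eta^2\prod_{a\in J}a^2\prod_{a\in I}a=1,\qquad\qquad 2\eta^{-1}+2\sum_{a\in J}a+\sum_{a\in I}a=0. \tag{4}
$$

For $h=0$ this shows that $0$ is not an evaluation point. So in either case the relevant equation in (4) holds for every choice of $I$ and $J$.

If $n\ge7$, interchange the roles of a point $a\in I$ and a point $b\notin I$. This multiplies the first left-hand side by $(a/b)^{\pm1}\ne1$, or changes the second by $\pm(a-b)\ne0$, a contradiction. Hence $n=6$ and $J=\emptyset$, and (4) is the claim. ∎

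### B. Most coefficient vectors give non-GRS codes

The theorem of [1, §VI-B] is the next statement with $6$ in place of $4$.

**Proposition 4.** *Let $F=\mathbb F_q$ and $3\le k\le n-3$. Fix the evaluation points, hooks and twists. Suppose that some coefficient vector $\eta^*\in F^\ell$ gives a non-GRS MDS code. Then there is a nonzero polynomial, of degree at most $4$ in each variable, that vanishes at every $\eta\in F^\ell$ giving a GRS code.*

*Proof.* As in [1], we use the following criterion [9, 10]. An MDS code of length $n\le q$ with generator matrix $[I_k\mid A]$ is GRS if and only if every $3\times3$ minor of the matrix $(1/a_{ij})$ vanishes.

Choose such a minor that is nonzero at $\eta^*$, and label its rows and columns $1,2,3$. Put $m_{ij}=a_{11}a_{ij}-a_{1j}a_{i1}$. Elimination with the top left entry as pivot gives

$$
\det(1/a_{ij})_{i,j\le3}\ \prod_{i,j\le3}a_{ij}\ =\ a_{23}a_{32}m_{22}m_{33}-a_{22}a_{33}m_{23}m_{32}. \tag{5}
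$$

This is the classical quartic condition for six points to lie on a conic.

Let $G$ be the matrix with rows $g_0,\dots,g_{k-1}$, and let $\Delta$ be the determinant of its first $k$ columns. For an MDS code, $\Delta\ne0$. By Cramer's rule, each $a_{ij}$ and each $m_{ij}$ on the right of (5) is, up to sign, a $k\times k$ minor of $G$ divided by $\Delta$. These minors have degree at most $1$ in each $\eta_j$, because $\eta_j$ occurs in only one row of $G$.

So $\Delta^4$ times the right side of (5) is a polynomial of degree at most $4$ in each variable. It is nonzero at $\eta^*$, and it vanishes whenever the code is GRS. ∎
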